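\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\Js}{\mathscr{J}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Yhat}{\hat{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

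\title[Meromorphic functions on the formal neighborhood]{Meromorphic functions on the formal neighborhood of a submanifold with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact submanifold of dimension $n$ and codimension $d$ in an arbitrary complex manifold, with ample normal bundle $N$. We prove that every meromorphic function on the formal neighborhood of $X$ converges, which answers a question of Falla Luza, Loray and Pereira. We then construct $n+d$ algebraically independent meromorphic functions near $X$ when $d\ge 2$, $n\ge 60\,d^2\log d$, the bundle $N$ is slope semistable with respect to $\det N$, and either $N$ is globally generated or $\det N$ extends to the formal neighborhood. For these bundles this gives a positive answer to the main question of the same authors. The construction rests on a rationality criterion of Kronecker type for formal functions along a divisor.
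\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper starts from the description of formal neighborhoods in \cite{Yu}. Extending Kapranov's work on the diagonal \cite{Kapranov}, Yu encodes the formal neighborhood $\Yhat$ of a complex submanifold $X\subset Y$ in an $L_\infty$-algebroid structure on the shifted normal bundle $N[-1]$. Calaque, C\u{a}ld\u{a}raru and Tu obtain an algebraic version in \cite{CCT}. In Yu's model the Dolbeault dga of $\Yhat$ is $\mathcal{A}^{0,\bullet}_X(\hat S(N^\vee))$, and its differential is $\overline\partial$ plus the terms coming from the brackets and anchors. These terms obstruct the extension of functions and sections from the normal bundle to $\Yhat$. We ask when $\Yhat$ has a full set of meromorphic functions in spite of them.

Suppose that $X$ is compact of dimension $n$ and codimension $d$, and that $N$ is ample. By results of Andreotti \cite{Andreotti} and Hartshorne \cite{Hartshorne}, the field $\CC(Y,X)$ of meromorphic functions defined near $X$ has transcendence degree at most $n+d$. If $d=1$ and $n\ge2$, equality holds by Rossi's compactification theorem \cite{Rossi}. If $n\le d$, Falla Luza, Loray and Pereira showed that every value between $0$ and $n+d$ occurs \cite[Theorem A]{FLP}. They ask two questions. Does $n>d$ force $\trdeg\CC(Y,X)=n+d$ \cite[Question 1.1]{FLP}? Do formal meromorphic functions along $X$ always converge \cite[Question 2.5]{FLP}?

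We answer the second question completely. Theorem \ref{thm:convergence} says that \emph{whenever $N$ is ample and $n\ge1$, every formal meromorphic function along $X$ converges.} The cases recorded in \cite{FLP} are those where $Y$ is projective or where $d=1$ and $n\ge 2$.

Our main result, Theorem \ref{thm:main}, concerns the first question. Its simplest case is Theorem \ref{thm:semistable}: \emph{if $d\ge2$, $n\ge 60\,d^2\log d$, the ample bundle $N$ is slope semistable with respect to $\det N$, and either $N$ is globally generated or $\det N$ extends to $\Yhat$, then $\trdeg\CC(Y,X)=n+d$.} The general theorem replaces semistability by a lower bound of order $(d\log n)/n$ for the smallest normalized slope of $N$. The manifold $Y$ need not be compact or K\"ahler, $X$ need not move in $Y$, and no curvature condition is imposed on $N$. We do not settle the first question in the whole range $n>d$, nor for very unstable normal bundles.

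The obvious approach is to extend sections of the powers of a line bundle $L$, by comparing $\sum_k h^0(S^kN^\vee\otimes L^m)$ with $\sum_k h^1(S^kN^\vee\otimes L^m)$. Under our hypotheses the second sum can be far larger than the first (Remark \ref{rem:tail}). We can only bound the part of it where $k/m$ is less than a large constant. So we extend fractions in place of sections. Whenever a numerator and a denominator are obstructed, we multiply both by a factor that kills the obstructions. In the limit we get a formal function at the generic point of the exceptional divisor of the blow-up of $X$, whose truncations have slowly growing polar divisors. An identity between second Chern characters, combined with the Hodge index theorem, shows that slowly growing polar divisors are bounded. The limit is therefore meromorphic (Theorem \ref{thm:kronecker}).

Several ingredients have earlier counterparts. Comparing $h^0$ with $h^1$ is the principle of holomorphic Morse inequalities \cite{DemaillyMorse}, which Marinescu applied to pseudoconcave manifolds \cite{Marinescu}. The auxiliary factor is chosen as in Siegel's lemma. Our rationality criterion is modelled on Kronecker's criterion for power series, in the form given by Massey's lemma on the jumps of linear complexity \cite{Massey}. Bost and Chambert-Loir derive rationality from a Hodge index theorem in an arithmetic setting \cite{BCL}. The Hodge index theorem that we use is due to Ross and Toma \cite{RT}. Convergence of formal \emph{isomorphisms} under curvature hypotheses goes back to Griffiths \cite{Griffiths} and to Commichau and Grauert \cite{CG}.

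Here is the plan. In \S\ref{sec:formal} we fix notation and prove the convergence theorem. In \S\ref{sec:divisor} we treat formal neighborhoods of divisors and prove the rationality criterion. In \S\ref{sec:general} we apply it to the blow-up of an embedding of any codimension and prove the main theorem. In \S\ref{sec:semistable} we show that line bundles extend to $\Yhat$ in the globally generated case, and we specialize to semistable normal bundles.

\section{Meromorphic functions on formal neighborhoods}\label{sec:formal}

\subsection{Definitions and notations}

Throughout, $X$ is a connected compact submanifold of dimension $n\ge1$ and codimension $d\ge1$ in a complex manifold $Y$, and its normal bundle $N$ is ample. Then $\det N$ is ample, so $X$ is projective. We write $\Yhat$ for the formal neighborhood of $X$. A \emph{formal meromorphic function} is a global section of the sheaf of fractions of $\Os_{\Yhat}$. These form a field $\CC(\Yhat)$ containing $\CC(Y,X)$. By \cite[Theorem 6.7]{Hartshorne} (see \cite[Theorem 2.2]{FLP} for the analytic setting),
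\begin{equation}\label{eq:upper}
\trdeg\CC(\Yhat)\le n+d .
\end{equation}

Let $\tilde Y$ be the blow-up of $Y$ along $X$. Its exceptional divisor $\pi:E\to X$ is the bundle of lines in $N$, and has dimension
\[ D=n+d-1. \]
Let $\Is$ be the ideal of $E$ and let $E_k$ be the subspace defined by $\Is^k$. We put $\Os_E(1)=\Is/\Is^2$ and
\[ \xi=c_1(\Os_E(1)),\qquad \nu=-\xi . \]
Thus $\nu$ is the class of the normal bundle of $E$, and $R\pi_*\Os_E(k)=S^kN^\vee$ for $k\ge0$. The letter $t$ denotes a local equation of $E$. We omit $\pi^*$ from the notation and often write line bundles additively. For $\QQ$-twisted bundles $N\langle\delta\rangle$ we follow \cite[\S6.2]{Laz}. Logarithms are natural.

\begin{lemma}\label{lem:notpsef}
The class $\xi$ contains no closed positive $(1,1)$-current.
\end{lemma}

\begin{proof}
Choose an ample $A$ on $X$ such that $\xi+A$ is ample. There is $\varepsilon>0$ such that $S^kN\otimes A^{-m}$ is ample for $k>0$ and $0\le m\le\varepsilon k$. Its dual has no nonzero section, so $H^0(E,k\xi+mA)=0$ in this range. If $\xi$ contained a closed positive current, it would be pseudo-effective \cite{DemaillySing}. Then $\xi+\delta(\xi+A)$ would be big for every rational $\delta>0$, which is a contradiction for small $\delta$.
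\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:convergence}
Every formal meromorphic function along $E$ in $\tilde Y$ is the expansion of an element of $\CC(Y,X)$. In particular $\CC(\Yhat)=\CC(Y,X)$.
\end{theorem}

\begin{proof}
A meromorphic function near $E$ descends to one near $X$, by Levi's extension theorem when $d\ge2$. So it is enough to show that a nonzero formal meromorphic function $f$ along $E$ converges. Replacing $f$ by $1/f$, we may assume that $f$ has no pole along $E$.

Choose finitely many charts $(x,t_i)$ on $\tilde Y$, with $x=(x_1,x')$, that meet $E=\{t_i=0\}$ in polydiscs $U_i$ of radius $2$ and have the following properties. The unit polydiscs $P_i\subset U_i$ cover $E$. On $U_i$ we have $f=a_i/b_i$ with $a_i,b_i\in\Os(U_i)[[t_i]]$. The set $B_i=\{b_i(x,0)=0\}$ is disjoint from $T_i=\{|x_1|=1,\ |x'|\le1\}$. Expand $f=\sum_j f_{i,j}t_i^j$, where $f_{i,j}$ is meromorphic on $U_i$ and holomorphic off $B_i$, and put
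\[ M_j=\max_i\,\sup_{T_i}|f_{i,j}| . \]

\emph{Step 1. If $M_j\le C^{j+1}$ for all $j$, then $f$ converges.} This is Levi's argument with Hankel determinants. We work in one chart. Weierstrass division, applied order by order in $t$, shows that $b_i$ is a unit times a monic polynomial $W=\sum_{s=0}^{e}W_sx_1^s$ over $\{|x_1|\le 1,|x'|<1\}$. The $W_s$ are formal power series in $t$ with coefficients holomorphic in $x'$. The moments
\[ c_l(x',t)=\oint_{|x_1|=1}x_1^l f\,dx_1,\qquad l\ge0, \]
are holomorphic for $|x'|<1$ and $|t|<1/C$. Since $Wf$ has holomorphic coefficients, $\sum_sW_sc_{l+s}=0$ for all $l$. So the matrix $(c_{l+s})_{l\ge0,\,0\le s\le e}$ has rank at most $e$, and its minors give a nonzero solution $(W'_s)$ of the same equations in holomorphic functions. Put $W'=\sum W_s'x_1^s$. All moments of all $t$-coefficients of $W'f$ vanish, so these coefficients have no poles in $P_i$. By the maximum principle $W'f$ converges near $P_i$.

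From now on we suppose that $M_j^{1/j}$ is unbounded, and we derive a contradiction.

\emph{Step 2. Clearing denominators.} Let $r$ run through an infinite sequence along which $\lambda_r=M_r^{1/r}$ tends to infinity and $M_j\le\lambda_r^j$ for $1\le j\le r$. Put $\rho_r=\lambda_r^{-1/2}$. Let $\beta_{i,r}$ be the truncation of $b_i$ modulo $t_i^{\ell_r}$. We let $\ell_r\to\infty$ so slowly that
\[ \beta_{i,r}(x,t_i)-b_i(x,0)\longrightarrow0 \]
uniformly for $|t_i|\le\rho_r^{1/2}$ and $x$ in any compact subset of $U_i$. Put $p=\lfloor r/\ell_r\rfloor+1$, so that $p=o(r)$. The expansion $1/b=\sum_{s\ge0}(\beta-b)^s/\beta^{s+1}$ shows that
\[ \beta_{i,r}^{\,p}f\equiv H_{i,r}:=\sum_{j\le r}h_{i,j}(x)\,t_i^j \pmod{t_i^{r+1}} \]
with functions $h_{i,j}$, depending on $r$, that are holomorphic on all of $U_i$. Put
\[ \|H_{i,r}\|(x,\rho)=\max_{j\le r}|h_{i,j}(x)|\rho^j . \]
Its logarithm is plurisubharmonic in $x$.

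On an overlap write $t_k=\gamma_{ki}(x)t_i+O(t_i^2)$. Off $B_k$ we have $H_{i,r}\equiv(\beta_{i,r}/\beta_{k,r})^pH_{k,r}$ modulo $t_i^{r+1}$. Cauchy's estimate on the circle $|t_i|=\rho$ gives
\begin{equation}\label{eq:transition}
\|H_{i,r}\|(x,\rho)\le \exp(o(r))\sup_{|y-x|\le C\rho}\|H_{k,r}\|\big(y,|\gamma_{ki}(x)|\rho\big),
\end{equation}
uniformly for $\rho\le\rho_r$ and $x$ in a compact subset of $(U_i\cap U_k)\setminus B_k$.

The choice of $r$ and Cauchy's estimate give $\|H_{i,r}\|(x,1/\lambda_r)\le\exp(o(r))$ on $T_i$, and hence on $P_i$. By \eqref{eq:transition} a bound of the form
\begin{equation}\label{eq:bound}
\|H_{i,r}\|(x,1/\lambda_r)\le C^r
\end{equation}
holds on every compact subset of $(U_i\cap P_k)\setminus B_k$. The maximum principle extends it across $B_k$. So \eqref{eq:bound} holds locally uniformly on $U_i$.

\emph{Step 3. The limiting current.} Define plurisubharmonic functions on $U_i$ by
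\[ u_{i,r}(x)=\frac1r\log\frac{\|H_{i,r}\|(x,\rho_r)}{(\lambda_r\rho_r)^r}. \]
By \eqref{eq:bound}, the $j$-th term in the maximum satisfies
\begin{equation}\label{eq:term}
|h_{i,j}(x)|\rho_r^{\,j}(\lambda_r\rho_r)^{-r}\le C^r\rho_r^{\,r-j}.
\end{equation}
So the $u_{i,r}$ are locally uniformly bounded above. The upper semicontinuous regularization $u_i$ of $\limsup_r u_{i,r}$ is plurisubharmonic or identically $-\infty$. By Hartogs' lemma, $\limsup u_{i,r}(x_r)\le u_i(x)$ whenever $x_r\to x$.

For each $r$ there are $i$ and $x_r\in T_i$ with $|f_{i,r}(x_r)|=\lambda_r^r$. Since $f\equiv\beta_{i,r}^{-p}H_{i,r}$ modulo $t_i^{r+1}$, Cauchy's estimate on $|t_i|=\rho_r$ gives $u_{i,r}(x_r)\ge -o(1)$. As $T_i$ is compact in $U_i$, some $u_i$ is not identically $-\infty$.

Now apply \eqref{eq:transition} with $\rho=\rho_r$ at a point $x\notin B_k$, and fix $\eta>0$. The terms on the right with $r-j>\eta r$ contribute $-\infty$ in the limit, by \eqref{eq:term} and because $\rho_r\to0$. In the other terms, replacing $|\gamma_{ki}(x)|^j$ by $|\gamma_{ki}(x)|^r$ changes $\frac1r\log$ by $O(\eta)$. Letting $r\to\infty$ and then $\eta\to0$, we find
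\[ \limsup_r u_{i,r}(x)\le u_k(x)+\log|\gamma_{ki}(x)| . \]
By symmetry $u_i=u_k+\log|\gamma_{ki}|$ almost everywhere on $U_i\cap U_k$, and hence everywhere. Since $E$ is connected, no $u_i$ is identically $-\infty$. The $u_i$ transform like the logarithm of the modulus of a section of $\Os_E(1)$. So the currents $\frac{\sqrt{-1}}{\pi}\partial\overline\partial u_i$ glue to a closed positive current in the class $\xi$. This contradicts Lemma \ref{lem:notpsef}.
\end{proof}

\section{Formal neighborhoods of divisors}\label{sec:divisor}

This section is algebraic. Here $E$ may be any smooth complex projective variety of dimension $D\ge2$, embedded as a divisor in a smooth formal scheme with structure sheaf $\hat\Os$. We keep the notation $\Is$, $E_k$, $t$, $\xi$, $\nu$, and we assume that the $E_k$ are projective schemes.

\subsection{Polar divisors of a formal function}

Let $R$ be the inverse limit of the local rings of the $E_k$ at the generic point. It is a complete discrete valuation ring with uniformizer $t$ and residue field $\CC(E)$. Each $\Os_{E_k}$ is a subsheaf of the constant sheaf $R/t^kR$.

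\begin{definition}
Let $f\in R$. For $k\ge 0$, the \emph{$k$-th ideal of denominators} of $f$ is
\[ \Js_k=\{b\in\hat\Os:\ bf \bmod t^k \text{ lies in }\Os_{E_k}\}. \]
For $k\ge1$ let $\mathfrak a_k$ be its image in $\Os_E$. The \emph{$k$-th polar divisor} $A_k$ of $f$ is the divisorial part of the subscheme defined by $\mathfrak a_k$.
\end{definition}

We have $\hat\Os=\Js_0\supset\Js_1\supset\cdots$ and $\Js_k\supset\Is^k$. The ideals $\mathfrak a_k$ are nonzero and coherent, and $A_1\le A_2\le\cdots$.

If $b$ is a local section of $\Js_{r-1}$, then $bf\equiv c+t^{r-1}\gamma$ modulo $t^r$, with $c$ regular and $\gamma\in\CC(E)$. The function $\gamma$ is well defined modulo $\Os_E$, and it is regular exactly when $b\in\Js_r$. This gives an isomorphism
\begin{equation}\label{eq:G}
\Js_{r-1}/\Js_r\simeq(\Gs_r/\Os_E)(r-1)
\end{equation}
for a coherent sheaf $\Gs_r$ with $\Os_E\subset\Gs_r\subset\CC(E)$. The section $tb$ of $\Js_r$ gives the same $\gamma$, so $\Gs_r\subset\Gs_{r+1}$.

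\begin{proposition}\label{prop:ch2}
For every $k\ge1$, the reflexive hull of $\Gs_k$ is $\Os_E(A_k)$, and
\[ A_k^2-\nu\cdot\sum_{r=1}^{k}(A_k-A_r)\in H^4(E,\QQ) \]
is the class of an effective cycle of codimension two.
\end{proposition}

\begin{proof}
We filter the coherent sheaf $\hat\Os/\Js_k$ in two ways. The filtration by the $\Js_r$ has the quotients \eqref{eq:G} for $1\le r\le k$. Next, the definition gives $\Is^j\cap\Js_k=\Is^j\Js_{k-j}$ for $0\le j<k$. So the $\Is$-adic filtration has the quotients $(\Os_E/\mathfrak a_{k-j})(j)$.

Compare lengths at the generic point of a prime divisor of $E$. By induction on $k$, the reflexive hull of $\Gs_k$ is $\Os_E(A_k)$. Hence there are effective cycles $Z_r,Z_r'$ of codimension two with
\[ \ch(\mathfrak a_r)=1-A_r+\big(\tfrac12A_r^2-Z_r\big)+\cdots,\qquad \ch(\Gs_r)=1+A_r+\big(\tfrac12A_r^2-Z'_r\big)+\cdots . \]
By d\'evissage the two filtrations define the same class in the Grothendieck group of $E$. Taking $\ch_2$ gives
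\[ \sum_{r=1}^k\Big((k-r)\xi A_r-\tfrac12A_r^2+Z_r\Big)=\sum_{r=1}^k\Big((r-1)\xi A_r+\tfrac12A_r^2-Z'_r\Big). \]
Subtract the same identity for $k-1$. The result is $A_k^2+\xi\sum_{r<k}(A_k-A_r)=Z_k+Z_k'$.
\end{proof}

\subsection{A rationality criterion}

The normal bundle of an exceptional divisor is negative on the fibers. We therefore ask for its positivity only against one cohomology class, which plays the role of a surface in $E$.

\begin{definition}\label{def:test}
A \emph{test class} is a class $\Omega\in H^{2D-4}(E,\QQ)$ such that
\begin{enumerate}[(1)]
\item $Z\cdot\Omega\ge0$ for every effective cycle $Z$ of codimension two;
\item $\nu\cdot A\cdot\Omega>0$ for every prime divisor $A$;
\item $\nu^2\Omega>0$, and $(A^2\Omega)(\nu^2\Omega)\le(\nu A\Omega)^2$ for every divisor $A$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:kronecker}
Let $\Omega$ be a test class and let $f\in R$. If the polar divisors of $f$ satisfy
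\[ \limsup_{k\to\infty}\frac{\nu A_k\Omega}{k}<\frac12\,\nu^2\Omega, \]
then $f$ is a formal meromorphic function along $E$.
\end{theorem}

\begin{proof}
Put $y_k=\nu A_k\Omega/\nu^2\Omega$ and $z_k=(y_1+\dots+y_k)/k$. Proposition \ref{prop:ch2} and conditions (1) and (3) give
\[ k(y_k-z_k)\le y_k^2 . \]
Put $\varepsilon_k=y_k/k$ and $\alpha_k=\varepsilon_k/(1-\varepsilon_k)$. By hypothesis there is $\alpha<1$ with $0\le\alpha_k\le\alpha$ for large $k$. For such $k$ the inequality reads $y_k\le(1+\alpha_k)z_k$. Since $z_k-z_{k-1}=(y_k-z_k)/(k-1)$, we obtain
\begin{equation}\label{eq:recursion}
\Big(1-\frac{\alpha_k}{k-1}\Big)z_k\le z_{k-1}.
\end{equation}
Using $\alpha_k\le\alpha$ we get $z_k=O(k^\alpha)$. Hence $y_k=O(k^\alpha)$ and $\alpha_k=O(k^{\alpha-1})$. So $\sum\alpha_k/(k-1)$ converges, and \eqref{eq:recursion} now shows that $z_k$ and $y_k$ are bounded.

The numbers in condition (2) have a common denominator. So the increasing sequence $A_k$ is eventually equal to a divisor $A$. The $\Gs_r$ then form an increasing chain in $\Os_E(A)$, which is constant for $r\ge r_0$, say. By \eqref{eq:G},
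\[ \Js_{r-1}=\Js_r+\Is^{r-r_0}\Js_{r_0-1}\qquad(r\ge r_0). \]
Let $U$ be an affine open set on which $\Is=(t)$. Choose $b_{r_0}\in\Js_{r_0}(U)$ not divisible by $t$. For $r>r_0$ choose $b_r\in\Js_r(U)$ with $b_r\equiv b_{r-1}$ modulo $t^{r-r_0}$. The limit $b\in\hat\Os(U)$ is nonzero and lies in every $\Js_r(U)$. Thus $bf\in\hat\Os(U)$.
\end{proof}

\begin{remark}
The constant $\frac12$ is the classical one. Let $\sigma<\frac12$. If a power series in one variable agrees modulo $t^k$ with a rational function of degree at most $\sigma k$, for every large $k$, then it is rational.
\end{remark}

\section{Case of general embeddings}\label{sec:general}

We return to the blow-up of $X\subset Y$ and assume $d\ge2$. Let $L$ be a rational divisor class on $X$. We impose three conditions, of which the first two are:
\begin{enumerate}[(i)]
\item a positive multiple of $L$ is the class of the restriction of a line bundle on $\Yhat$;
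\item $N^\vee\langle L\rangle$ is ample, that is, $F:=L+\xi$ is ample on $E$.
\end{enumerate}
By (ii), the class $dL-c_1(N)$ is ample, and therefore so is $L$. Define the normalized minimal slope
\[ \mu=\min\frac{c_1(N')\cdot L^{n-1}}{\rk N'\cdot L^n}, \]
where $N'$ runs over the nonzero torsion-free quotients of $N$. Put $g=n+d+1$. The third condition is
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $n\mu\ge(4d+6)\log(2g)$.
\end{enumerate}
Condition (ii) implies $\mu<1$, so (iii) implies $n\ge3d$.

Fix a line bundle as in (i) and use it to regard $L$ as a $\QQ$-divisor. Fix a large and divisible integer $w$ such that $wL$ and $wF$ are very ample, on $X$ and $E$ respectively, and such that $wL$ extends to $\Yhat$. The letter $m$ will always denote a multiple of $w$. We write $\Ls_m$ for the pullback to the formal neighborhood of $E$ of the resulting extension of $mL$. The line bundle $\Ls_w\otimes\Is^w$ is ample on each $E_k$. By GAGA the $E_k$ are projective schemes, so \S\ref{sec:divisor} applies.

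\subsection{Numerical geometry of the exceptional divisor}

\subsubsection{Mixed intersection numbers}

Put $s_j=F^jL^{D-j}$, computed on $E$. Then $s_{d-1}$ equals the degree $L^n$ on $X$, and $s_j>0$ for $j\ge d-1$. Put
\[ \theta=(4g^3)^{-(d+2)} . \]

\begin{lemma}\label{lem:small}
We have $s_j\le\theta L^n$ for $n-1\le j\le D$.
\end{lemma}

\begin{proof}
Let $C\subset X$ be the intersection of $n-1$ general members of $|wL|$. As $w$ is large, the Harder--Narasimhan filtration of $N$ restricts to that of $N|_C$ \cite[\S7.1]{HL}. Tensor products of semistable bundles on $C$ are semistable \cite[\S3.1]{HL}. So the maximal slope of $S^kN^\vee(mL)|_C$ is $(m-k\mu)w^{n-1}L^n$. A bundle on a curve with maximal slope $\sigma$ has no sections if $\sigma<0$, and otherwise has $h^0$ at most $\sigma+1$ times its rank. The restriction sequences give
\begin{align*}
h^0\big(X,S^kN^\vee(mL)\big)&\le\sum_{l\ge0}\binom{l+n-2}{n-2}h^0\big(C,S^kN^\vee((m-lw)L)\big)\\
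&\le\binom{k+d-1}{d-1}\Big(\frac{(m-k\mu)^nL^n}{n!}+O(m^{n-1})\Big)
\end{align*}
for $m\ge k\mu$. Take $m=(1+1/n)k$ and let $k\to\infty$. We obtain
\[ \binom Dd n^{-d}s_{n-1}\le\Big(F+\frac1nL\Big)^D\le\binom D{d-1}\Big(1+\frac1n-\mu\Big)^nL^n . \]
The ratio of the second binomial coefficient to the first is $d/n\le1/3$. Hence, by (iii),
\[ s_{n-1}\le n^d\exp(-n\mu)L^n\le g^d(2g)^{-4d-6}L^n\le\theta L^n . \]
The sequence $s_j$ is log-concave by the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz}, and $s_{n-1}\le s_{d-1}$. So it is nonincreasing for $j\ge n-1$.
\end{proof}

\subsubsection{Construction of a test class}

Let $Q=N/\Os_E(-1)$ be the tautological quotient on $E$. It is nef of rank $d-1$, and
\[ \nu=L-F,\qquad \nu\cdot c_{d-1}(Q)=c_d(N). \]
We use two facts about nef bundles. First, their Schur classes are nonnegative on subvarieties, also in the $\QQ$-twisted case \cite[\S\S8.2--8.3]{Laz}. Second, if $G$ is nef of rank $D-2$ on $E$, then the form $\alpha\mapsto\alpha^2c_{D-2}(G)$ on $H^{1,1}(E,\mathbb R)$ has at most one positive eigenvalue. Indeed, for an ample $\mathbb R$-twisted bundle of rank $D-2$ this form has signature $(1,h^{1,1}-1)$ by \cite[Proposition 3.1]{RT}, and the nef case is a limit.

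\begin{proposition}\label{prop:test}
There is a test class $\Omega$ on $E$ with $\nu L\Omega\le n\cdot\nu^2\Omega$.
\end{proposition}

\begin{proof}
Put $p_j=c_{d-1}(Q)F^jL^{n-j}\ge0$ for $0\le j\le n$, and
\[ q_j=p_j-p_{j+1}=c_d(N)F^jL^{n-1-j}\ge0\qquad(0\le j\le n-1). \]
We have $p_0=L^n$. The class $c_1(Q)^{d-1}-c_{d-1}(Q)$ is a nonnegative combination of Schur classes, and $F+(d-1)L-c_1(Q)=dL-c_1(N)$ is nef. So Lemma \ref{lem:small} gives
\[ q_{n-1}\le p_{n-1}\le\big(F+(d-1)L\big)^{d-1}F^{n-1}L\le d^{d-1}\theta L^n<\frac{L^n}{6n}. \]
Therefore $q_0+\dots+q_{n-2}\ge L^n/2$, and $q_i\ge L^n/(2n)$ for some $i\le n-2$. Since $(1-1/n)^{n-1}>1/3$, there is a smallest $j$ with $i\le j\le n-2$ and $q_{j+1}\le(1-1/n)q_j$. For this $j$ we have $q_j>0$. Define
\[ \Omega=c_{d-1}(Q)\,F^jL^{n-2-j}. \]
Then $\nu L\Omega=q_j$ and $\nu^2\Omega=q_j-q_{j+1}\ge q_j/n>0$.

Up to a positive factor, $\Omega$ is the top Chern class of the nef bundle $Q\oplus\Os_E(wF)^{\oplus j}\oplus\Os_E(wL)^{\oplus(n-2-j)}$ of rank $D-2$. This gives conditions (1) and (3) of Definition \ref{def:test}.

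For (2), let $A$ be a prime divisor and choose a rational $\varepsilon>0$ with $N\langle-\varepsilon L\rangle$ nef. From $c_d(N)=\sum_i(\varepsilon L)^ic_{d-i}(N\langle-\varepsilon L\rangle)$ we get
\[ \nu A\Omega=c_d(N)F^jL^{n-2-j}A\ge\varepsilon^d\,F^jL^{d+n-2-j}A . \]
Since $q_j>0$, the class $c_d(N)L^{n-1-j}$ on $X$ is nonzero. So $d+n-2-j\le n-1\le\dim\pi(A)$. As $L$ is ample on $X$ and $F$ is ample on $E$, the right side is positive.
\end{proof}

\subsection{Sections on infinitesimal neighborhoods}

Put
\[ V(m,k)=H^0(E_k,\Ls_m),\qquad v=\frac{L^n}{(n+d)!},\qquad K=2g^2 . \]
The graded pieces of $\Ls_m$ are the line bundles $mL+k\xi$ on $E$, which have the same cohomology as the bundles $S^kN^\vee(mL)$ on $X$. So for $k\le k'$ the cokernel of $V(m,k')\to V(m,k)$ has dimension at most $\sum_{k\le j<k'}h^1(E,mL+j\xi)$. To estimate this sum we need a uniform vanishing statement.

\begin{lemma}\label{lem:fujita}
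There is $l_0$ such that $H^i(E,j\xi-lwF)=0$ for all $i<n$, $j\ge0$ and $l\ge l_0$.
\end{lemma}

\begin{proof}
By Serre duality we must show that $K_E+lwF-j\xi$ has no cohomology in degrees $\ge d$. The tautological sequence gives the Koszul resolution
\[ 0\to\Os_E(-j)\to S^jN\to S^{j-1}N\otimes Q\to\cdots\to S^{j-d+1}N\otimes\wedge^{d-1}Q\to0, \]
in which negative symmetric powers are zero. So it suffices to show, for a fixed vector bundle $G$ on $E$, that $G\otimes S^jN(lwF)$ has no higher cohomology for all $j\ge0$ once $l$ is large. On the bundle of one-dimensional quotients of $\pi^*N$, the tautological class $\zeta$ is nef and $wF+\zeta$ is ample. Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} gives the assertion when $j$ and $l$ both exceed a constant. Serre vanishing covers the finitely many remaining values of $j$.
\end{proof}

\begin{proposition}\label{prop:count}
For all large $m$ we have $\dim V(m,m)\ge v\,m^{n+d}$, and for $k\le k'\le2Km$ the cokernel of $V(m,k')\to V(m,k)$ has dimension at most $\frac17v\,m^{n+d}$.
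\end{proposition}

\begin{proof}
Write $k=k_0+k_1$ with $0\le k_0<w$ and $w\mid k_1$, so that
\[ mL+k\xi=k_0\xi+k_1F+(m-k_1)L . \]
Suppose first that $0\le k\le m$. For large $m$ this bundle has no higher cohomology. This follows from Fujita's theorem when $k$ exceeds a constant, and from Serre vanishing on $X$ for the other $k$. Riemann--Roch gives
\[ \dim V(m,m)=\sum_{k<m}\frac{(kF+(m-k)L)^D}{D!}+O(m^D)=\frac{m^{n+d}}{(n+d)!}\sum_{j=0}^Ds_j+O(m^D). \]
Since $\sum_js_j>s_{d-1}=L^n$, the first assertion follows.

Now let $m\le k\le2Km$ and $M=mL+k\xi=mF+(k-m)\xi$. Let $Z_i\subset E$ be the intersection of $i$ general members of $|wF|$, and let $Z=Z_{n-2}$, which has dimension $d+1$. By Lemma \ref{lem:fujita} and the restriction sequences, $H^1(Z_i,M-lwF)=0$ for $i\le n-2$ and $l\ge m/w+l_0$. Using the restriction sequences again, we get
\begin{equation}\label{eq:descent}
h^1(E,M)\le\sum_{0\le l<m/w+l_0}\binom{l+n-3}{n-3}h^1(Z,M-lwF).
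\end{equation}

In this range write $M-lwF=M'-(k_1-m)L$, where $M'=k_0\xi+(k_1-lw)F$. The coefficient $k_1-lw$ is bounded below, so $h^1(Z,M')=O(1)$. Let $H\subset Z$ be a general member of the base-point-free system $|wL|$. We pass from $M'$ to $M-lwF$ by subtracting $H$ at most $k/w$ times. Each subtraction increases $h^1$ by at most
\[ h^0(H,k_0\xi+k_1F)\le\frac{k^dw^{n-1}s_{D-1}}{d!}+O(m^{d-1}). \]
Inserting this in \eqref{eq:descent} gives, uniformly in $k$,
\[ h^1(E,mL+k\xi)\le\frac{m^{n-2}k^{d+1}s_{D-1}}{(n-2)!\,d!}+O(m^{D-1}). \]
We sum over $k$, and use Lemma \ref{lem:small} and $(n+d)!/(n-2)!\le g^{d+2}$:
\[ \sum_{k<2Km}h^1(E,mL+k\xi)\le\frac{\theta\,(2Kg)^{d+2}}{(d+2)\,d!}\,v\,m^{n+d}+O(m^D). \]
Here $\theta(2Kg)^{d+2}=1$ and $(d+2)\,d!\ge8$. This proves the second assertion.
\end{proof}

\subsection{Construction of meromorphic functions}

\subsubsection{Extension of fractions}

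We write $\ord$ for the order of vanishing along $E$. A \emph{fraction of degree $m$} is a pair $(a,b)$ of elements of $V(m,Km)$ with
\[ \ord b\le\ord a<m . \]
After trivializing $\Ls_m$ at the generic point and lifting $a,b$ to $R$, it defines an element $a/b\in R$. This element is independent of the choices modulo $t^{(K-1)m}$.

\begin{lemma}\label{lem:step}
Let $(a,b)$ be a fraction of large degree $m$, and put $\kappa=K-g-1$. There is a fraction $(a',b')$ of degree $gm$ with $a'/b'\equiv a/b$ modulo $t^{\kappa m}$.
\end{lemma}

\begin{proof}
Put $m'=(g-1)m$. For $\tau\in V(m',Kgm)$ the products $\tau a$ and $\tau b$ lie in $V(gm,Km)$. Let $T$ be the space of those $\tau$ for which both products lift to $V(gm,Kgm)$. Since $(g/(g-1))^{n+d}<3$, Proposition \ref{prop:count} shows that $T$ has codimension at most
\[ \tfrac27v(gm)^{n+d}<\tfrac67v\,m'^{\,n+d}. \]
Moreover $Kgm\le2Km'$, so the image of $V(m',Kgm)$ in $V(m',m')$ has codimension at most $\frac17v\,m'^{\,n+d}$. As $\dim V(m',m')\ge v\,m'^{\,n+d}$, the image of $T$ in $V(m',m')$ is nonzero.

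So there is $\tau\in T$ with $\ord\tau<m'$. Let $a',b'$ be lifts of $\tau a,\tau b$. Their orders are $\ord\tau+\ord a$ and $\ord\tau+\ord b$, which are less than $gm$. Thus $(a',b')$ is a fraction. Finally $a'b-ab'$ vanishes modulo $t^{Km}$ and $\ord(bb')<(g+1)m$, which gives the congruence.
\end{proof}

\begin{proposition}\label{prop:limit}
For every fraction $(a,b)$ of large degree $m$ there is $f\in\CC(Y,X)$ whose expansion in $R$ is congruent to $a/b$ modulo $t^{\kappa m}$.
\end{proposition}

\begin{proof}
Iterating Lemma \ref{lem:step} gives fractions $(a_i,b_i)$ of degrees $m_i=g^im$. The quotients converge to an element $f\in R$ with $f\equiv a_i/b_i$ modulo $t^{\kappa m_i}$.

We bound the polar divisors of $f$. Let $o=\ord b_i$. Any local lifts of $a_i$ and $b_i$ to the formal neighborhood are divisible by $t^o$, and $(b_i/t^o)f\equiv a_i/t^o$ modulo $t^{\kappa m_i}$. So $b_i/t^o\in\Js_k$ for $k\le\kappa m_i$. It follows that $A_k$ is at most the divisor of the leading term of $b_i$, which has class $m_iL-o\nu$. With $\Omega$ as in Proposition \ref{prop:test},
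\[ \nu A_k\Omega\le m_i\,\nu L\Omega-o\,\nu^2\Omega\le nm_i\,\nu^2\Omega\qquad(k\le\kappa m_i). \]
Given a large $k$, choose $i$ with $\kappa m_{i-1}<k\le\kappa m_i$. Then
\[ \frac{\nu A_k\Omega}{k}\le\frac{ng}{\kappa}\,\nu^2\Omega . \]
Since $n\le g-3$ and $\kappa=2g^2-g-1$, we have $ng/\kappa<\frac12$. By Theorem \ref{thm:kronecker}, $f$ is a formal meromorphic function along $E$. By Theorem \ref{thm:convergence} it belongs to $\CC(Y,X)$.
\end{proof}

\subsubsection{The transcendence degree}

It remains to choose enough fractions.

\begin{theorem}\label{thm:main}
Let $X$ be a connected compact submanifold of dimension $n$ and codimension $d\ge2$ in a complex manifold $Y$, with ample normal bundle $N$. Let $L$ be a rational divisor class on $X$, a positive multiple of which comes from a line bundle on $\Yhat$. Suppose that $N^\vee\langle L\rangle$ is ample, and that every nonzero torsion-free quotient $N'$ of $N$ satisfies
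\[ \frac{c_1(N')\cdot L^{n-1}}{\rk N'}\ \ge\ \frac{(4d+6)\log(2n+2d+2)}{n}\,L^n . \]
Then $\trdeg\CC(Y,X)=\dim Y$.
\end{theorem}

\begin{proof}
The hypotheses are conditions (i)--(iii). For $0\le k<m$ let $W_k\subset H^0(E,mL+k\xi)$ be the space of $k$-th order terms of the elements of $V(m,Km)$ that vanish to order at least $k$. By Proposition \ref{prop:count},
\[ \sum_{k<m}\dim W_k\ge\tfrac67v\,m^{D+1}, \]
while each $\dim W_k$ is $O(m^D)$. So for large $m$ there are $k\ne k'$ with $\dim W_k\ge\frac67v\,m^D$ and $W_{k'}\ne0$.

Suppose that the rational map defined by $W_k$ has an image of dimension $e<D$. Since $mL+k\xi$ is nef, the image has degree at most $(mL+k\xi)^e(wF)^{D-e}=O(m^{D-1})$. A nondegenerate variety in $\PP(W_k^\vee)$ has degree at least $\dim W_k-e$. This is impossible for large $m$. So the map is generically finite.

Hence there are $b,a_1,\dots,a_D\in V(m,Km)$ of order $k$ such that the functions $(a_i/b)|_E$ are algebraically independent. Proposition \ref{prop:limit} gives $f_1,\dots,f_D\in\CC(Y,X)$ with these restrictions to $E$. Two elements of orders $k$ and $k'$ also form a fraction. It gives $f_0\in\CC(Y,X)$ of order exactly $|k-k'|>0$ along $E$.

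If $f_0,\dots,f_D$ were algebraically dependent, there would be a relation $\sum_jP_j(f_1,\dots,f_D)f_0^j=0$ with $P_0\neq0$. Restricting it to $E$ gives a contradiction. So the transcendence degree is at least $D+1=n+d$, and \eqref{eq:upper} gives equality.
\end{proof}

\section{Semistable normal bundles}\label{sec:semistable}

\subsection{Extension of line bundles}

The successive obstructions to extending a line bundle from $X$ to $\Yhat$ lie in the groups $H^2(X,S^kN^\vee)$, $k\ge1$. The next result shows that condition (i) is often automatic.

\begin{proposition}\label{prop:pic}
Suppose that $n\ge3d$ and that $\varphi^*N$ is globally generated for some finite surjective morphism $\varphi:X'\to X$ with $X'$ smooth. Then $H^2(X,S^kN^\vee)=0$ for all $k\ge1$. Hence every line bundle on $X$ extends to $\Yhat$.
\end{proposition}

\begin{proof}
Pullback by $\varphi$ preserves ampleness and is injective on the cohomology of vector bundles. So we may assume $X'=X$. Let $V=H^0(X,N)$ and $\Ks=\ker(V\otimes\Os_X\to N)$.

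The complex $S^{k-\bullet}V^\vee\otimes\wedge^\bullet\Ks^\vee$ is a resolution of $S^kN^\vee$. It is a quotient of the exact complex $S^{k-\bullet}V^\vee\otimes\wedge^\bullet V^\vee\otimes\Os_X$. Put $\Rs_j=\ker(\wedge^jV^\vee\otimes\Os_X\to\wedge^j\Ks^\vee)$. The kernel of the map of complexes gives a resolution
\[ 0\to S^kN^\vee\to S^{k-1}V^\vee\otimes\Rs_1\to S^{k-2}V^\vee\otimes\Rs_2\to S^{k-3}V^\vee\otimes\Rs_3\to\cdots . \]
It suffices to show that $H^2(\Rs_1)$, $H^1(\Rs_2)$ and $H^0(\Rs_3)$ vanish.

Le Potier's theorem \cite[Theorem 7.3.5]{Laz} says that $H^i(X,K_X\otimes\wedge^aG)=0$ for $G$ ample, $a>0$ and $i+a>\rk G$. With $G=N$ and Serre duality, it gives $H^1(N^\vee)=H^2(N^\vee)=0$. The bundle $S^2N$ is a summand of $\wedge^2(N\oplus N)$ and $n>2d$, so it also gives $H^2(S^2N^\vee)=0$. Since $\Rs_1=N^\vee$ and $\Rs_2=(N^\vee\otimes V^\vee)/S^2N^\vee$, the first two groups vanish.

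A section of $\Rs_3$ is an alternating $3$-form on $V$ that vanishes on every fiber $\Ks_x$. Since $n\ge3d$, the ample bundle $N^{\oplus3}$ has nonzero top Chern class \cite{BG}. So any three elements of $V$ have a common zero $x$, that is, they lie in one $\Ks_x$. The form is therefore zero.
\end{proof}

\subsection{The semistable case}

\begin{theorem}\label{thm:semistable}
Let $X$ be a connected compact submanifold of codimension $d\ge2$ and dimension $n\ge60\,d^2\log d$ in a complex manifold $Y$. Suppose that the normal bundle $N$ is ample and slope semistable with respect to $\det N$. Suppose also that one of the following holds:
\begin{enumerate}[(a)]
\item $N$ is globally generated, or becomes so on a smooth finite cover of $X$;
\item a positive multiple of $c_1(N)$ comes from a line bundle on $\Yhat$.
\end{enumerate}
Then $\trdeg\CC(Y,X)=\dim Y$.
\end{theorem}

\begin{proof}
Take $L=c_1(N)$. By Proposition \ref{prop:pic}, (a) implies (b), which is condition (i). The bundle $N^\vee\otimes\det N=\wedge^{d-1}N$ is ample, which is (ii). Semistability gives $\mu=1/d$, so (iii) reads
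\[ \frac{n}{\log(2n+2d+2)}\ge d(4d+6). \]
The left side increases with $n$. For $d=2$ the inequality holds at $n=163$, which is less than $240\log2$. For $d\ge3$ the right side is at most $6d^2$, and at $n=60\,d^2\log d$ the logarithm is at most $7\log d$. Theorem \ref{thm:main} applies in both cases.
\end{proof}

\begin{remark}
Condition (b) holds if $X$ is the zero locus of a transverse section of a vector bundle defined near $X$. It also holds if $X$ has Picard number one and $K_Y|_X$ is not numerically trivial.
\end{remark}

\begin{remark}\label{rem:tail}
The restriction $k'\le2Km$ in Proposition \ref{prop:count} cannot be avoided by counting over all orders. Let $X$ be the blow-up of $\PP^n$ at two points, $n\ge 3$, with hyperplane class $H$ and exceptional divisors $G_1,G_2$. For a large integer $c$ put
\[ L_1=3cH-G_1-cG_2,\qquad L_2=3cH-cG_1-G_2,\qquad N=L_1\oplus L_2 . \]
Then $N$ is ample, globally generated, and semistable with respect to $L=L_1+L_2$. For $3m\le k_1\le cm/4$ and $0\le k_2\le m/4$, the group $H^1(X,mL-k_1L_1-k_2L_2)$ is the space of functions on a fat point of multiplicity at least $cm/2$. So $\sum_kh^1(S^kN^\vee(mL))$ is at least of order $c^{n+1}m^{n+2}$, while $\sum_kh^0(S^kN^\vee(mL))$ is of order $c^nm^{n+2}$. Counting sections against all obstructions gives nothing here, yet Theorem \ref{thm:semistable} applies to every embedding with this normal bundle once $n\ge167$.
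\end{remark}

\end{document}
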